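\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\et{\mathrm{\acute{e}t}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ann}{Ann}

\title{\'Etale cohomology rings without $\QQ$-forms via a single blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu and Zhang that the $\QQ_\ell$-cohomology ring of a simply connected smooth projective variety in positive characteristic need not be defined over $\QQ$. The example is a product of projective spaces blown up along one abelian surface, and the obstruction is the Hodge index theorem.
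\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$ and put $k=\overline{\FF}_p$. A \emph{$\QQ$-form} of a graded $\QQ_\ell$-algebra $R$ is a graded $\QQ$-algebra $R_\QQ$ such that $R_\QQ\otimes_\QQ\QQ_\ell\cong R$ as graded algebras. A smooth proper $k$-variety \emph{lifts to characteristic $0$} if it is the special fiber of a flat proper scheme over a mixed-characteristic DVR with residue field $k$. Our purpose is to give a simpler proof of the main theorem of \cite{HZ}.

\begin{theorem}[Hu--Zhang]\label{thm:main}
There is a simply connected smooth projective variety $X$ over $k$ such that, for every prime $\ell\neq p$, the ring $H^*_{\et}(X,\QQ_\ell)$ has no $\QQ$-form. Consequently, $X$ does not lift to characteristic $0$.
\end{theorem}

By a criterion of Hu and Wang \cite[Theorem~0.8]{HW}, the \'etale homotopy type of such a variety is not $\ell$-adically equivalent to a finite CW complex.

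The examples of \cite{HZ} exist in every dimension $\geq 9$. The variety that gives our shortest proof is much larger, but a variant of the argument improves on that bound.

\begin{theorem}\label{thm:dim}
In Theorem~\ref{thm:main}, the variety can be chosen of any given dimension $d\geq4$.
\end{theorem}

\subsection*{Previous work}\;

Blow-ups are a familiar source of non-liftable rational varieties; see Liedtke--Satriano \cite{LS} and Achinger--Zdanowicz \cite{AZ}. Those arguments use deformation theory. The problem in Theorem~\ref{thm:main} is to see the obstruction in the abstract cohomology ring.

Hu and Zhang solve it in two stages. They first blow up copies of five curves in $E\times E\times\PP^1$, where $E$ is a supersingular elliptic curve, and obtain a threefold $Z$. From the components of a rank-drop locus they recover five subspaces of $H^1(Z)$, descend them to a hypothetical $\QQ$-form, and build from them an impossible action of a quaternion algebra. They then blow up $\PP^9$ along $Z$, and reconstruct the whole ring $H^*(Z)$ from subquotients of the cohomology of this second blow-up.

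Our proof of Theorem~\ref{thm:main} needs no auxiliary threefold, no configuration of subspaces, and no reconstruction of the ring of the center. In their place it uses two textbook facts: the Picard number of $E\times E$ is $6$, and the Hodge index theorem holds for surfaces.

\subsection*{Sketch of the construction}\;

Let $A=E\times E$. We embed $A$ in a product of seven projective spaces of different dimensions, using seven very ample classes any six of which are a basis of $H^2(A)$, and we let $X$ be the blow-up along $A$.

After extending scalars to $\CC$, a $\QQ$-form would give a complex conjugation on $H^*(X)$. It preserves the line through each of the seven hyperplane classes, since these lines are recognized by their orders of nilpotence. It therefore induces on $H^2(A)$, up to a scalar, the conjugation that fixes divisor classes. A real vector $u\neq0$ in $H^3(X)\cong H^1(A)$ now yields a three-dimensional totally isotropic subspace $u\cdot H^1(A)$ spanned by real divisor classes. The Hodge index theorem forbids this.

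\subsection*{Sources of the ideas}\;

Behind both proofs lies Serre's observation that a supersingular elliptic curve rules out a Weil cohomology with real coefficients (recalled, for instance, in \cite{Den}). We use it in the guise of the classical comparison between the signatures $(1,5)$ of $\NS(A)$ and $(3,3)$ of $\bigwedge^2\RR^4$. Van Dobben de Bruyn \cite{vDdB} had earlier made line bundles on a power of a supersingular curve carry Serre's obstruction to lifting.

Storing linear algebra in a cohomology ring by blowing up is Voisin's method, and her work on the Kodaira problem also plays isotropic subspaces against the Hodge index theorem \cite{Voi04,Voi06}. Charles \cite{Cha} records a polarization of an abelian surface by a hyperplane class, which he identifies partly through its nilpotence. From Hu and Zhang we take the use of $E\times E$, the idea of labeling classes by distinct integers, and the passage to a simply connected variety by blowing up a rational one. They attribute the last idea to Schreieder \cite{Sch}.

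\subsection*{Organization}\;

Standard facts are recalled in \S\ref{sec:prep}. In \S\ref{sec:A} we isolate the obstruction on $A$, and in \S\ref{sec:X} we construct $X$ and prove Theorem~\ref{thm:main}. The last section, which is not needed for that proof, establishes Theorem~\ref{thm:dim}.

\subsection*{Notation}\;

None of our varieties depends on $\ell$. We fix $\ell\neq p$, a trivialization of the Tate twist, and a field embedding $\QQ_\ell\hookrightarrow\CC$, and we write
\[
H^*(-):=H^*_{\et}(-,\QQ_\ell)\otimes_{\QQ_\ell}\CC .
\]
A \emph{real structure} on a graded $\CC$-algebra is an antilinear, degree-preserving ring involution.

\section{Preparatory results}\label{sec:prep}

\subsection{Liftings and real structures}\;

\begin{lemma}\label{lem:lift}
Let $X$ be a smooth proper $k$-variety. If $H^*(X)$ has no real structure, then $H^*_{\et}(X,\QQ_\ell)$ has no $\QQ$-form and $X$ does not lift to characteristic $0$.
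\end{lemma}

\begin{proof}
A $\QQ$-form gives $H^*(X)\cong R_\QQ\otimes_\QQ\CC$, and conjugation on the second factor is a real structure. It remains to recall why a lifting $\mathcal X$ gives a $\QQ$-form. The non-smooth locus of $\mathcal X$ is closed and misses the special fiber, so it is empty by properness. The geometric generic fiber is defined over a countable algebraically closed field, and embedding this field in $\CC$ yields a complex variety $W$. Smooth proper base change, invariance under extension of algebraically closed fields, and Artin's comparison theorem \cite[VI.4.2, VI.4.3, III.3.12]{Mil} all respect cup products. Hence $H^*_{\et}(X,\QQ_\ell)\cong H^*_{\mathrm{sing}}(W(\CC),\QQ)\otimes_\QQ\QQ_\ell$ as graded algebras.
\end{proof}

\subsection{Blowing up a surface}\label{subsec:blowup}\;

Let $P$ be a product of projective spaces, of total dimension $n\geq5$, and let $A\subset P$ be a smooth connected closed surface. The variety $X=\Bl_A(P)$ is smooth, projective and rational. It is simply connected, because $\pi_1^{\et}$ is a birational invariant of smooth projective varieties \cite[X, Corollaire~3.4]{SGA1}.

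Let $j:F\hookrightarrow X$ be the exceptional divisor and $e\in H^2(X)$ its class. The projection $g:F\to A$ is a $\PP^{n-3}$-bundle. Put
\[
\iota:=j_*g^*:H^r(A)\longrightarrow H^{r+2}(X).
\]
By the blow-up formula \cite[XVIII, (2.2.2)]{SGA7}, pullback makes $H^*(P)$ a subring of $H^*(X)$, the map $\iota$ is injective, and
\begin{equation}\label{eqn:low}
H^2(X)=H^2(P)\oplus\CC e,\qquad H^3(X)=\iota\bigl(H^1(A)\bigr).
\end{equation}
For $x\in H^2(P)$ and $u\in H^1(A)$, the projection formula reads $x\cdot\iota(u)=\iota(x|_A\cdot u)$. Thus
\begin{equation}\label{eqn:ann}
x\cdot\iota(u)=0\quad\Longleftrightarrow\quad x|_A\cdot u=0 .
\end{equation}
Finally, on a fiber $\PP^{n-3}$ of $g$, the space $H^2(P)$ restricts to zero and $-e$ restricts to the hyperplane class. Therefore
\begin{equation}\label{eqn:power}
x^{n-3}\neq0\qquad\text{for all }x\in H^2(X)\setminus H^2(P).
\end{equation}

\section{The abelian surface $A$}\label{sec:A}

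\subsection{Divisor classes on $A$}\label{subsec:NS}\;

Let $E/k$ be a supersingular elliptic curve, so that $\End(E)$ has rank $4$. There is one in every characteristic \cite[V.3--V.4]{Sil}. From now on,
\[
A:=E\times E,\qquad N:=\NS(A)\otimes_\ZZ\RR .
\]
The product polarization identifies $\NS(A)\otimes\QQ$ with the elements of $\End(A)\otimes\QQ$ fixed by the Rosati involution \cite[\S\S20--21]{Mum}. These are the Hermitian $2\times2$ matrices over the quaternion algebra $\End(E)\otimes\QQ$, so $\dim N=1+1+4=6$. Numerical and algebraic equivalence agree for $\QQ$-divisors, and the Hodge index theorem \cite[V.1.9, V.1.9.1]{Har} says that the intersection form on $N$ is nondegenerate of signature $(1,5)$.

By the K\"unneth formula, $H^*(A)$ is the exterior algebra on the four-dimensional space $H^1(A)$. In particular $\dim H^2(A)=6$. The cycle class map takes the intersection form to the cup product, so it is injective on $N\otimes_\RR\CC$, and we obtain
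\[
H^2(A)=N\otimes_\RR\CC .
\]
Let $x\mapsto\bar x$ be the resulting complex conjugation on $H^2(A)$.

\subsection{The obstruction}\;

For $0\neq u\in H^1(A)$, set
\[
\Ann(u):=\{x\in H^2(A):x\cdot u=0\}.
\]
If $u,v_1,v_2,v_3$ is a basis of $H^1(A)$, then $uv_1,uv_2,uv_3$ is a basis of $\Ann(u)$. So $\Ann(u)$ has dimension $3$, and any two of its elements have product zero.

We call $\lambda_1,\dots,\lambda_7\in N$ a \emph{frame} if any six of them form a basis of $N$.

\begin{proposition}\label{prop:obstruction}
Let $\lambda_1,\dots,\lambda_7$ be a frame, and let $\tau$ be an antilinear bijection of $H^2(A)$ preserving each line $\CC\lambda_i$. Then $\tau$ preserves none of the subspaces $\Ann(u)$ with $u\neq0$.
\end{proposition}

\begin{proof}
Write $\tau(\lambda_i)=c_i\lambda_i$ with $c_i\in\CC^\times$, and $\lambda_7=\sum_{i\leq6}b_i\lambda_i$ with $b_i\in\RR^\times$. Applying $\tau$ to the last relation gives $c_i=c_7$ for all $i$. Hence $\tau(x)=c_7\bar x$ for all $x$.

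If $\tau$ preserves $\Ann(u)$, then so does $x\mapsto\bar x$. In that case $\Ann(u)\cap N$ is a real subspace of dimension $3$ on which the intersection form vanishes. But in the six-dimensional space $N$, it must meet a negative definite subspace of dimension $5$ nontrivially, a contradiction.
\end{proof}

\section{The simply connected variety $X$}\label{sec:X}

\subsection{Construction of $X$}\;

Very ample classes span $N$, so there are very ample line bundles $L_1,\dots,L_6$ on $A$ whose classes form a basis. Put $L_7:=L_1\otimes\dots\otimes L_6$. The classes $\lambda_i$ of the seven bundles $L_i$ form a frame.

Choose an integer $m\geq5$ with $m\geq h^0(A,L_i)$ for all $i$, and put $n_i:=m+i$. The complete linear system of $L_i$, followed by a linear inclusion, embeds $A$ in $\PP^{n_i}$. Taking the product of these embeddings, we define
\[
A\hookrightarrow P:=\PP^{n_1}\times\dots\times\PP^{n_7},\qquad X:=\Bl_A(P).
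\]
If $h_i$ denotes the hyperplane class of the $i$-th factor, then
\[
H^*(P)=\CC[h_1,\dots,h_7]/(h_1^{n_1+1},\dots,h_7^{n_7+1}),\qquad h_i|_A=\lambda_i .
\]

\subsection{Recovering the hyperplane classes}\;

\begin{lemma}\label{lem:lines}
A class $x\in H^2(X)$ satisfies $x^{n_i}\neq0$ and $x^{n_i+1}=0$ if and only if it is a nonzero multiple of $h_i$.
\end{lemma}

\begin{proof}
The nonzero multiples of $h_i$ satisfy both conditions. Conversely, suppose that $x$ does. Since $n_i+1\leq\dim P-3$, we have $x\in H^2(P)$ by \eqref{eqn:power}. Write $x=\sum_{s\in S}a_sh_s$ with all $a_s\neq0$, and let $r=\sum_{s\in S}n_s$. By the multinomial theorem, $x^r$ is a nonzero multiple of $\prod_{s\in S}h_s^{n_s}$, and $x^{r+1}=0$. So $r=n_i$. The integers $n_s$ are distinct, and the sum of any two is at least $2m+3>m+7\geq n_i$. Hence $S=\{i\}$.
\end{proof}

\subsection{Ruling out a $\QQ$-form}\label{subsec:proof}\;

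\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \S\ref{subsec:blowup}, $X$ is smooth, projective and simply connected. By Lemma~\ref{lem:lift}, it suffices to show that $H^*(X)$ has no real structure. Suppose that $\sigma$ is one. Lemma~\ref{lem:lines} shows that $\sigma$ preserves each line $\CC h_i$, and hence $H^2(P)$.

The restriction map $H^2(P)\to H^2(A)$ is surjective. No nonzero class in $H^2(A)$ annihilates $H^1(A)$, so by \eqref{eqn:low} and \eqref{eqn:ann} its kernel is
\[
\{x\in H^2(P):x\cdot H^3(X)=0\}.
\]
This subspace is stable under $\sigma$. Therefore $\tau(x|_A):=\sigma(x)|_A$ defines an antilinear involution $\tau$ of $H^2(A)$.

An antilinear involution of a nonzero vector space fixes a nonzero vector. Thus $\sigma$ fixes $\iota(u)\in H^3(X)$ for some $0\neq u\in H^1(A)$. It then preserves $\{x\in H^2(P):x\cdot\iota(u)=0\}$, which by \eqref{eqn:ann} is the preimage of $\Ann(u)$. So $\tau$ preserves $\Ann(u)$.

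Since $h_i|_A=\lambda_i$, the map $\tau$ also preserves each line $\CC\lambda_i$. This contradicts Proposition~\ref{prop:obstruction}.
\end{proof}

\section{Examples of smaller dimension}\label{sec:dim}

Fix $d\geq4$. We replace the large projective spaces by products of projective lines. The obstruction is then visible in degrees at most $5$, and it survives on linear sections.

\subsection{Construction of $Y$}\;

For $\gamma\in\End(E)$, define $f_\gamma:A\to E$ by $f_\gamma(a,b)=\gamma(a)+b$, and let $\lambda(\gamma)\in N$ be the class of $f_\gamma^*\OO_E(0_E)$. In the description of \S\ref{subsec:NS}, with hats denoting duals,
\[
\lambda(\gamma)=\widehat{f_\gamma}\circ f_\gamma=\begin{pmatrix}\deg\gamma&\hat\gamma\\ \gamma&1\end{pmatrix}.
\]
The constant $1$, the quadratic form $\deg\gamma$ and the four coordinates of $\gamma$ are linearly independent polynomials on $\End(E)\cong\ZZ^4$. So no finite union of hyperplanes of $N$ contains every $\lambda(\gamma)$. Start with $\gamma_1=0$ and $\gamma_2=1$, and choose $\gamma_3,\dots,\gamma_7$ in turn, so that each new class avoids all spans of at most five earlier ones. The classes $\lambda_i:=\lambda(\gamma_i)$ form a frame.

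For every $r\geq3$ there is a closed immersion $E\hookrightarrow(\PP^1)^r$ with nonconstant components. Indeed, the Weierstrass coordinates $\mathsf x,\mathsf y$ embed $E\setminus\{0_E\}$ in the affine plane and have poles at $0_E$, where $\mathsf x/\mathsf y$ is a uniformizer; we use these three functions, with repetitions. Composing $f_{\gamma_i}$ with the immersion for $r=d+i$, for $i=1,\dots,7$, gives a morphism
\[
A\longrightarrow P:=\prod_{i=1}^7(\PP^1)^{d+i}=(\PP^1)^n .
\]
It is a closed immersion, because $(f_0,f_1)$ is an automorphism of $A$. Among the hyperplane classes $h_1,\dots,h_n$ of $P$, exactly $d+i$ restrict to nonzero multiples of $\lambda_i$, and this accounts for all of them.

Let $X=\Bl_A(P)$ for this new $P$. Fix a projective embedding of $X$, with hyperplane class $\eta$. By Bertini's theorem, $n-d$ general hyperplanes cut out a smooth subvariety $Y\subset X$ of dimension $d$.

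\subsection{The obstruction on $Y$}\;

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By the Lefschetz hyperplane theorems \cite[XII, Corollaire~3.5]{SGA2} and \cite[VI.7.1]{Mil}, $Y$ is connected and simply connected, and $H^r(X)\to H^r(Y)$ is bijective for $r<d$ and injective for $r=d$. We identify the two sides in degrees $2$ and $3$.

We claim that restriction to $Y$ is injective on $\iota(H^3(A))\subset H^5(X)$. Only the case $d=4$ needs proof. Given $0\neq w\in H^3(A)$, choose $v\in H^1(A)$ such that $wv$ is the class of a point, and let $\Phi\cong\PP^{n-3}$ be the fiber of $g$ over that point. The projection and self-intersection formulas give
\[
\iota(w)\cdot\iota(v)=j_*\bigl(g^*(wv)\cdot j^*e\bigr)=e\cdot[\Phi].
\]
Hence $\int_Y\iota(w)\cdot\iota(v)=\int_\Phi e\cdot\eta^{n-4}$, which is nonzero because $-e$ and $\eta$ are ample on $\Phi$. This proves the claim. It follows that \eqref{eqn:low} and \eqref{eqn:ann} hold in $H^*(Y)$.

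If $x\in H^2(Y)$ has square zero, then it also has square zero on $X$, and so it lies in $H^2(P)$ by \eqref{eqn:power}. Since $(\sum a_sh_s)^2=2\sum_{s<t}a_sa_th_sh_t$, the classes of square zero in $H^2(Y)$ are exactly the multiples of the $h_s$.

Suppose that $\sigma$ is a real structure on $H^*(Y)$. It permutes the lines $\CC h_s$, and so preserves $H^2(P)$. The second and third paragraphs of the proof in \S\ref{subsec:proof} use only this last property, the surjectivity of $H^2(P)\to H^2(A)$, and \eqref{eqn:low} and \eqref{eqn:ann}. They provide an antilinear involution $\tau$ of $H^2(A)$ that satisfies $\tau(x|_A)=\sigma(x)|_A$ and preserves $\Ann(u)$ for some $u\neq0$.

The map $\tau$ permutes the seven lines $\CC\lambda_i$. If it sends $\CC\lambda_i$ to $\CC\lambda_{i'}$, then $\sigma$ maps the $d+i$ lines $\CC h_s$ above the former bijectively to the $d+i'$ lines above the latter, so $i=i'$. This contradicts Proposition~\ref{prop:obstruction}, and Lemma~\ref{lem:lift} completes the proof.
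\end{proof}

\end{document}
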